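\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{Approximation by $k$-regulous mappings between arbitrary manifolds of dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a rational $k$-regulous model of each closed connected manifold of dimension at most three, in such a way that every $\CC^k$ mapping between any two of the models is a limit of $k$-regulous mappings.
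\end{abstract}

\section{Introduction}
Our terminology follows \cite{RAG}. A variety is a real algebraic set or a Zariski open subset of one, and $\RR(W)$ is the ring of regular functions on $W$. The real projective space $\Pj^a$ is regarded as the variety of orthogonal projection matrices of rank one. Homology and cohomology have coefficients in $\mathbb Z/2$. An integer $k\geq 1$ is fixed throughout.

A function on an open subset of a non-singular variety is \emph{$k$-regulous} if it is rational and of class $\CC^k$. The zero sets of $k$-regulous functions on $\R^m$ are the Euclidean closed constructible sets, and these are the affine varieties of regulous geometry \cite{FHMM}. For such a set $X$ we write $\RR^k(X)$ for the ring of restrictions to $X$ of $k$-regulous functions on $\R^m$. When $X$ is a non-singular variety, the two definitions agree by the extension theorem of Banecki \cite{Ban}. A mapping is $k$-regulous if its coordinates are. By a \emph{$k$-regulous manifold} we mean a compact constructible $\CC^k$ submanifold of some $\R^m$. It is a \emph{$k$-regulous model} of any manifold which is $\CC^k$ diffeomorphic to it.

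One of the main reasons for studying $k$-regulous mappings is the search for a Weierstrass approximation theorem in which the target is a manifold. We show that in dimension at most three such a theorem holds with no restriction on the manifolds or on the homotopy class of the mapping.

\begin{thm}\label{main}
One can assign to every closed connected smooth manifold $M$ of dimension at most three a rational $k$-regulous model $X_M$, so that for any two such manifolds $M'$ and $M$ the $k$-regulous mappings $X_{M'}\to X_M$ are dense in $\CC^k(X_{M'},X_M)$.
\end{thm}

Here ``rational'' means that the model is birational to a projective space. For example, a single model of the surface of genus $g$ has $k$-regulous self-mappings in every homotopy class, and these approximate all of its diffeomorphisms. When the target is a surface, we also get a criterion for sources of any dimension.

\begin{thm}\label{surfaces}
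Let $M$ be a closed connected surface other than the sphere, and let $S$ be a compact non-singular variety. A $\CC^k$ mapping $f:S\to X_M$ is a $\CC^k$ limit of $k$-regulous mappings if and only if $f^*H^1(X_M)\subset H^1_\alg(S)$.
\end{thm}

The closest earlier results are of two kinds.
\begin{enumerate}
\item Approximation theorems are known for special non-singular targets. These include Grassmannians \cite[Section 13.3]{RAG}, homogeneous spaces \cite{BK22}, and rational varieties when the source is a curve \cite{BK99}. Kucharz \cite{Kuch} proved that a $\CC^k$ mapping into a uniformly rational variety can be approximated by $k$-regulous mappings once it is homotopic to one. Banecki \cite{BanRR} showed that the method of sprays applies to every non-singular retract rational target.
\item Manifolds of dimension three are homeomorphic to singular rational varieties by the work of Akbulut and King \cite{AK91} and Benedetti and Marin \cite{BM}. The underlying theorem on blowings-up was extended to all dimensions by Mikhalkin \cite{Mik}. Koll\'ar \cite{KolNP} realised all closed connected three-manifolds by non-projective rational threefolds. These papers do not address the approximation of mappings between the models.
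\end{enumerate}

Non-singular rational varieties of dimension two and three have very restricted topology \cite{Com,KolNash}, so we are led to allow singular points. For instance, a non-singular surface satisfying Theorem \ref{surfaces} would be unirational. By the theorems of Castelnuovo and Comessatti it could not be orientable of genus at least two.

The model $X_M$ is built from two non-singular varieties. One of them, $V$, is diffeomorphic to $M$. The other one, $B$, is rational and diffeomorphic to a blowing-up of $V$. The model takes its differentiable structure from $V$ and its function field from $B$. To approximate a mapping into $X_M$, we first make it algebraic to a high order over the centre of the blowing-up, and then approximate it elsewhere as a mapping into $B$. The idea of keeping a rational function differentiable by perturbing its argument only by multiples of the denominator comes from \cite[Lemma 2.2]{Ban}. The extension theorem of that paper is used in Lemma \ref{descent}.

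We do not know whether Theorem \ref{main} holds in higher dimensions. The bound three enters in Lemma \ref{generic} and in several general position arguments. We also use models whose homology is algebraic, and in high dimensions these need not exist \cite{BD}.

\section{Proofs}
We use the following properties of $l$-regulous functions, valid for each $l\geq 1$.
\begin{enumerate}
\item[(R1)] Every closed constructible set is the zero set of an $l$-regulous function. If $Q\in\RR^l(\R^m)$ and $F$ is $l$-regulous on $\R^m\setminus\Z(Q)$, then for large $a$ the function $Q^aF$, extended by zero, is $l$-regulous. Compositions of $l$-regulous mappings are $l$-regulous, and their graphs are constructible \cite{FHMM,KN}.
\item[(R2)] An $l$-regulous function on a non-singular algebraic subset of $\R^m$ extends to an $l$-regulous function on $\R^m$ \cite[Theorem 1.1]{Ban}.
\item[(R3)] Let a closed constructible set $X$ be covered by open constructible sets $U_1,U_2\subset\R^m$. If a function on $X$ agrees on $X\cap U_i$ with an $l$-regulous function $F_i$ on $U_i$ for $i=1,2$, then it belongs to $\RR^l(X)$.
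\end{enumerate}
To deduce (R3) from (R1), take $l$-regulous $Q_i$ and $e$ with $\Z(Q_i)=\R^m\setminus U_i$ and $\Z(e)=X$, and consider $(Q_1^{2a}F_1+Q_2^{2a}F_2)/(Q_1^{2a}+Q_2^{2a}+e^2)$.

A function is \emph{$l$-flat} on a set if it vanishes there together with its derivatives of order at most $l$. Let $W$ be a compact non-singular variety and let $\rho\in\CC^l(W)$. We need two standard consequences of the {\L}ojasiewicz inequality \cite[Section 2.6]{RAG}.
\begin{enumerate}
\item[(L1)] Let $\rho$ be semialgebraic and let $\lambda:W\setminus\Z(\rho)\to\R^m$ be a semialgebraic $\CC^l$ mapping. Then the derivatives of $\lambda$ of order at most $l$ are $O(|\rho|^{-c})$ for some $c$. Hence for large $a$ the mapping $\rho^a\lambda$, extended by zero, is of class $\CC^l$ and $l$-flat on $\Z(\rho)$. If $\lambda$ is bounded, then one exponent $a$ serves for all the functions $\eta\circ\lambda$ with $\eta\in\CC^l(\R^m)$, and $\rho^a\cdot(\eta\circ\lambda)\in\CC^l(W)$ depends continuously on $\eta$.
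\item[(L2)] Suppose that $|\rho|$ is bounded below by a positive multiple of a power of the distance to $\Z(\rho)$, as is the case when $\rho$ is semialgebraic. Then for large $l'$, every $\CC^{l'}$ function which is $l'$-flat on $\Z(\rho)$ belongs to $\rho\,\CC^l(W)$.
\end{enumerate}

A compact non-singular variety \emph{has algebraic homology} if all its homology classes are represented by algebraic subsets. This property passes to products. The next theorem collects the topological results that we need.

\begin{thm}\label{known}
\leavevmode
\begin{enumerate}
\item[(a)] Any two closed connected smooth manifolds of the same dimension are joined by a finite sequence of blowings-up and blowings-down along closed smooth submanifolds \cite{Mik}.
\item[(b)] Every closed manifold of dimension at most three is diffeomorphic to a non-singular variety with algebraic homology \cite{AK81}.
\item[(c)] Let $Y$ have algebraic homology, and let $f:N\to Y$ be a smooth mapping from a closed manifold. Then $f$ is a $\CC^\infty$ limit of compositions $N\to W\to Y$, where $W$ is a non-singular variety, the first arrow is a diffeomorphism and the second is regular \cite[Lemma 2.7.1 and Theorem 2.8.4]{AK92}.
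\item[(d)] In a threefold with algebraic homology, every smoothly embedded circle is isotopic to a non-singular algebraic curve by an arbitrarily small isotopy \cite[Theorem 0.6]{Ben}, \cite[Lemma 2.7.1]{AK92}.
\end{enumerate}
\end{thm}
Part (b) is the relative Nash theorem, applied to submanifolds in general position which generate the homology.

Let $S$ be a $k$-regulous manifold and let $\rho\in\RR^k(S)$. We say that $f:S\to\R^m$ is \emph{regulous modulo $\rho$} if $f=u+\rho\alpha$, where $u$ is $k$-regulous and $\alpha$ is of class $\CC^k$. A class in $H^1(S)$ is \emph{regulous} if it is pulled back from a projective space by a $k$-regulous mapping. The Segre embedding shows that regulous classes form a subgroup. If $S$ is a non-singular variety, this subgroup contains $H^1_\alg(S)$ \cite[Section 12.4]{RAG}. For a non-zero matrix $L$ put $\pr(L):=LL^T/\tr(LL^T)$. When $L$ has rank one, this is the orthogonal projection onto its image.

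\begin{lem}\label{proj}
Let $T$ be a product of projective spaces and let $f:S\to T$ be regulous modulo $\rho$. Suppose that all classes in $f^*H^1(T)$ are regulous. Then there are $k$-regulous mappings $h_j:S\to T$ such that $h_j=f+\rho w_j$ with $w_j\to0$ in the $\CC^k$ topology.
\begin{proof}
We may assume that $T=\Pj^a$. Write $f=u+\rho\alpha$. Choose a $k$-regulous $\Pi:S\to\Pj^b$ such that the line bundles $\im\Pi$ and $\im f$ are isomorphic. An isomorphism gives a continuous matrix function $A$ for which $fA\Pi$ vanishes nowhere. This is an open condition, so $A$ can be taken polynomial. Choose polynomial matrices $\alpha_j\to\alpha$ in the $\CC^k$ topology, and set
\[
L_j:=(u+\rho\alpha_j)A\Pi=fA\Pi+\rho(\alpha_j-\alpha)A\Pi .
\]
For large $j$ this is a $k$-regulous matrix function of rank one at every point. Put $h_j:=\pr(L_j)$. Since $\pr(fA\Pi)=f$, Hadamard's lemma gives the required form of $h_j-f$.
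\end{proof}
\end{lem}

Call a variety $Y$ \emph{simple} if there are a Zariski open subset $U$ of a product of projective spaces and regular mappings $i:Y\to U$, $r:U\to Y$ with $r\circ i=\mathrm{id}$. This is a global form of the uniform retract rationality studied in \cite{BanRR}. Products of simple varieties are simple, and so are regular retracts of their Zariski open subsets. The above proof with $u=0$ and $\rho=1$, followed by $r$, gives the following fact.
\begin{enumerate}
\item[(S)] If $Y$ is simple and non-singular and $W$ has algebraic homology, then regular mappings are dense in $\CC^\infty(W,Y)$.
\end{enumerate}

\begin{lem}\label{ext}
Let $W\subset T$ be compact non-singular varieties such that the restriction $H^1_\alg(T)\to H^1(W)$ is surjective. Let $W^\circ\subset W$ be Zariski open. Then every regular mapping from $W^\circ$ to a simple variety extends to a regular mapping on a Zariski neighbourhood of $W^\circ$ in $T$.
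\begin{proof}
Composing with $i$ and $r$, we reduce to the target $\Pj^a$. The mapping is then given by an algebraic line bundle on $W^\circ$ and $a+1$ sections without common zeros. The ring $\RR(W^\circ)$ is a localisation of the regular ring $\RR(W)$, so the bundle extends to $W$. The sections extend as well, after multiplication by a function without zeros on $W^\circ$. Algebraic line bundles on a compact variety are determined by their topological type \cite[Section 12.3]{RAG}. Hence our bundle is the restriction of an algebraic line bundle on $T$, and it remains to extend the sections from $W$ to $T$.
\end{proof}
\end{lem}

The next lemma is an analogue of the invariance of uniform rationality under blowing-up \cite{BB}.

\begin{lem}\label{blowup}
Let $Y'$ be a simple variety with algebraic homology. Let $C\subset Y'$ be either a point, or an algebraic curve biregular to $\Pj^1$ whose class in $H_1(Y')$ is non-zero. Then the blowing-up $Y$ of $Y'$ along $C$ is simple.
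\begin{proof}
Let $\varphi=(\varphi_1,\dots,\varphi_b)$ generate the ideal of $C$ in $\RR(Y')$. The variety
\[
Q:=\{(y,\ell,v)\in Y'\times\Pj^{b-1}\times\R^b: v\in\ell\}
\]
is simple, and $Y$ is the closure in $Q$ of the set of points $(y,[\varphi(y)],\varphi(y))$ with $y\notin C$. It is enough to retract a Zariski neighbourhood of $Y$ in $Q$ onto $Y$. Denote by $D$ the non-singular hypersurface $\{v=0\}$ of $Q$.

Let $i$ and $r$ be the mappings showing that $Y'$ is simple. By Lemma \ref{ext} there is a regular retraction $\kappa$ from a Zariski neighbourhood of $C$ in $Y'$ onto $C$. Write
\[
i\circ\kappa-i=\frac1d\sum_j\varphi_jA_j,
\]
where $d$ and $A_j$ are regular on $Y'$, $d$ has no zeros on $C$, and $\kappa$ is defined wherever $d\neq0$. The tuple of matrices
\[
A(y,\ell,v):=i(y)+\frac{d(y)}{d(y)^2+|v|^2}\sum_j(\varphi_j(y)-v_j)A_j(y)
\]
is regular on a Zariski neighbourhood of $Y$. It equals $i(y)$ on $Y$ and $i(\kappa(y))$ on $D$. Set $F:=r(\pr(A\cdot i(y)))$, where the product and $\pr$ are taken in each factor separately. Then $F$ is a regular mapping from a Zariski neighbourhood of $Y$ to $Y'$, which equals $y$ on $Y$ and $\kappa(y)$ on $D$.

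In particular $\varphi\circ F$ vanishes on $D$. If $t$ is a local equation of $D$, we can therefore write $\varphi\circ F=t\varphi'$ with $\varphi'$ regular. On $Y$ we have $\varphi\circ F=v$, so there $\varphi'$ agrees with the nowhere vanishing vector $v/t$. Consequently $(F,[\varphi'],\varphi\circ F)$ is regular on a Zariski neighbourhood of $Y$, takes values in $Y$, and is the identity on $Y$.
\end{proof}
\end{lem}

We say that a regular mapping $p:W\to Y$ is \emph{split along} an algebraic set $A\subset W$ if it maps every irreducible algebraic subset of $A$ birationally onto the Zariski closure of its image.

\begin{lem}\label{generic}
Let $Y$ be a compact connected non-singular simple variety of dimension $n\leq3$. Let $W$ be a compact non-singular variety, and let $p:W\to Y$ be a regular mapping which is a smooth embedding.
\begin{enumerate}
\item If $A\subset W$ is algebraic and $\dim A<n$, then $p$ is a $\CC^\infty$ limit of regular mappings split along $A$.
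\item If $n=3$ and $W=\Pj^1$, then $p$ is a $\CC^\infty$ limit of biregular isomorphisms onto non-singular algebraic curves in $Y$.
\end{enumerate}
\begin{proof}
The general linear groups act transitively on the projective factors containing $i(Y)$. Acting by the matrices $1+\zeta$ and then applying $r$, we get a regular mapping $s(y,\zeta)$ into $Y$, defined on a Zariski neighbourhood of $Y\times\{0\}$. It satisfies $s(y,0)=y$, and after shrinking its domain it is a submersion in $\zeta$. Fix a Zariski open set $\Omega\supset Y\times\{0\}$ of the complexification, on which $s$ is regular, takes values in the smooth locus, and is a submersion in $\zeta$. Put
\[
p_\xi(w):=s(p(w),\xi(w)),
\]
where $\xi$ runs over a small ball $\Xi$ in the space of real polynomial mappings of degree at most two. Each $p_\xi$ is a smooth embedding.

(1) Let $A_\C$ be the complex Zariski closure of $A$. Consider the semialgebraic set $\Sigma$ of triples $(\xi,w,z)\in\Xi\times A\times(A_\C\setminus A)$ such that $p$ is regular at $z$, $(p(z),\xi(z))\in\Omega$, and $p_\xi(z)=p_\xi(w)$. The points $w,z,\bar z$ are distinct, so $\xi(z)$ can be varied in any complex direction while $\xi(w)$ stays fixed. Thus for fixed $(w,z)$ the last equation has real codimension $2n$. The pairs $(w,z)$ form a set of dimension at most $3(n-1)\leq2n$. Hence $\dim\Sigma\leq\dim\Xi$, and for general $\xi$ the fibre of $\Sigma$ over $\xi$ is finite.

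Suppose that for such a $\xi$ the mapping $p_\xi$ is not birational on an irreducible set $C\subset A$. Then $\dim C>0$, and $p_\xi$ is generically finite of degree at least two on $C_\C$. So a general $w\in C$ has the same image as another point $z\in C_\C$, which lies in any prescribed dense Zariski open subset of $C_\C$. The point $z$ is not real, because $p_\xi$ is injective on $W$. This gives infinitely many points of $\Sigma$ over $\xi$, a contradiction.

(2) This is known (cf.\ \cite{BK99,KolNP}), and we recall the argument. Let $\overline Y$ be a smooth projective complexification of $Y$. Evaluation of $p_\xi$ at two real points is a submersion $\Xi\to Y\times Y$. Therefore a general $p_\xi$ is a very free curve in $\overline Y$, and its general deformation is a closed embedding \cite[II.3.10 and II.3.14]{KolRC}. The scheme of morphisms is smooth at a free curve, so such deformations can be chosen real and arbitrarily small.
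\end{proof}
\end{lem}

The inverse of a regular diffeomorphism is usually not rational. The following lemma shows that along a split subset it is regulous to any finite order.

\begin{lem}\label{descent}
Let $p:W\to B$ be a regular diffeomorphism of compact connected non-singular varieties, split along an algebraic set $A\subsetneq W$. Then $p(A)$ is constructible. For every $\varphi\in\RR(W)$ and every $\rho\in\RR^k(B)$ with $\Z(\rho)=p(A)$, the function $\varphi\circ p^{-1}$ is regulous modulo $\rho$.
\begin{proof}
We prove by Noetherian induction on $A$ that $p(A)$ is constructible, and that for every $l$ there is $u\in\RR^l(B)$ such that $\varphi\circ p^{-1}-u$ is $l$-flat on $p(A)$. By (L2) this is sufficient. The case $A=\emptyset$ is trivial. We may assume that $W$ lies in the unit sphere of $\R^m$.

Fix $l$ and an irreducible component $C$ of $A$. At the generic point of $C$ the mapping $p$ is \'etale and induces an isomorphism of residue fields. It therefore induces an isomorphism of the local rings modulo the $(l+1)$-st powers of their maximal ideals. Applying this to the coordinates of $W$, we find a regular mapping $P:B\to\R^m$, a function $Q\in\RR(B)$ and a non-empty set $C^\circ\subset C$, Zariski open in $A$, such that
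\begin{enumerate}
\item $Q$ has no zeros on $p(C^\circ)$,
\item $P/Q-p^{-1}$ is $l$-flat on $p(C^\circ)$,
\item $p$ maps $C^\circ$ biregularly onto a Zariski locally closed subset of $B$.
\end{enumerate}
The induction hypothesis applies to $A_1:=A\setminus C^\circ$. In particular $p(A_1)$ and $p(A)$ are constructible. Choose $e,e_1\in\RR^l(B)$ with $\Z(e)=p(A)$ and $\Z(e_1)=p(A_1)$. Passing to a power, we make $e$ $l$-flat on $p(A)$. On $B\setminus p(A_1)$ define
\[
\lambda_0:=\frac{PQ}{Q^2+e^2},\qquad \lambda:=\frac{2\lambda_0}{1+|\lambda_0|^2}.
\]
The mapping $\lambda$ is bounded, rational and of class $\CC^l$. Since $|p^{-1}|=1$, the difference $\lambda-p^{-1}$ is $l$-flat on $p(C^\circ)$. By (L1) there is an $a$ such that for every $\eta\in\CC^l(\R^m)$ the function $e_1^a\cdot(\eta\circ\lambda)$ is of class $\CC^l$ on $B$ and $l$-flat on $p(A_1)$.

Now apply the induction hypothesis to $A_1$ with a large order $l'\geq l$. By (L2) we obtain $u_1\in\RR^{l'}(B)$ such that
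\[
\varphi\circ p^{-1}-u_1=e_1^a\cdot(\eta\circ p^{-1})\quad\text{with }\eta\in\CC^l(W),
\]
and the left hand side is $l$-flat on $p(A_1)$. The function $\eta=(\varphi-u_1\circ p)/(e_1\circ p)^a$ is rational, so by (R2) it extends to an element of $\RR^l(\R^m)$. Set
\[
u:=u_1+e_1^a\cdot(\eta\circ\lambda)\in\RR^l(B).
\]
Then $\varphi\circ p^{-1}-u=e_1^a\cdot(\eta\circ p^{-1}-\eta\circ\lambda)$ is $l$-flat on $p(C^\circ)$. It is also $l$-flat on $p(A_1)$, since both $\varphi\circ p^{-1}-u_1$ and $u-u_1$ are.
\end{proof}
\end{lem}

We now produce the two varieties from which the model is built.

\begin{prop}\label{data}
Let $M$ be a closed connected manifold of dimension $n\leq3$. There are compact connected non-singular varieties with algebraic homology and regular mappings
\[
V\xleftarrow{\ \pi\ }\widetilde V\xrightarrow{\ \psi\ }B,
\]
and an algebraic set $Z\subset V$ of codimension at least two, such that
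\begin{enumerate}
\item $V$ is diffeomorphic to $M$, and $\pi$ is biregular over $V\setminus Z$,
\item $B$ is simple and rational,
\item $\psi$ is a diffeomorphism, split along $\pi^{-1}(Z)$.
\end{enumerate}
\begin{proof}
For $n\leq1$ take $V=\widetilde V=B=\Pj^n$ and $Z=\emptyset$. Let $n\in\{2,3\}$. By a \emph{tower} we mean a composition of smooth blowings-up whose centres are points or, if $n=3$, circles.

Suppose that $M_1\to M_0$ is a tower and $C\subset M_0$ is a possible centre. As $2(n-2)<n$, a small isotopy moves $C$ off the images of all the centres of the tower. The blowing-up of $M_1$ along $C$ is then a tower both over $M_1$ and over the blowing-up of $M_0$ along $C$. Using this observation and induction along the sequence in Theorem \ref{known}(a), we find a manifold $\widetilde M$ which is a tower both over $M$ and over $\Pj^n$.

We can arrange that no circle blown up in the tower over $\Pj^n$ is null-homologous. Indeed, let $C$ be a null-homologous one and let $x\in C$. Blowing up $C$ and then the fibre over $x$ gives the same manifold as blowing up $x$ and then the strict transform of $C$. This strict transform meets the exceptional plane transversally in one point, so its class is non-zero. By the observation above, the blowing-up of the fibre can be inserted into the tower at the cost of blowing up $\widetilde M$ once more. The later centres project onto the old ones, so those with a non-zero class keep this property. Thus the number of null-homologous circles drops by one.

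Next we make both towers algebraic, one centre at a time. Isotopic centres give diffeomorphic blowings-up. Algebraic homology is preserved when we blow up a point or a connected non-singular curve. Indeed, the new $H^1$ is generated by the old one and the class of the exceptional divisor. For $n=3$, the new $H_1$ is generated by a line in a fibre and by old circles avoiding the centre, to which Theorem \ref{known}(d) applies.

Choose $V$ by Theorem \ref{known}(b). By Theorem \ref{known}(d) the first tower is realised by a sequence of algebraic blowings-up $\pi:\widetilde V\to V$. Let $Z$ be the Zariski closure of the union of the images of its centres. In the second tower, (S) and Lemma \ref{generic}(2) allow us to replace each circle by a curve biregular to $\Pj^1$, and Lemma \ref{blowup} shows that each stage is simple. The last stage $B$ is diffeomorphic to $\widetilde V$. By (S) and Lemma \ref{generic}(1), a diffeomorphism $\widetilde V\to B$ can be approximated by a regular one which is split along $\pi^{-1}(Z)$.
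\end{proof}
\end{prop}

Let us define $X_M$. Embed $V$ in a product of projective spaces $T\subset\R^m$ so that $H^1(T)\to H^1(V)$ is surjective. This is possible because $H^1(V)$ is algebraic. Embed $B$ in the unit sphere of some $\R^d$, with coordinates $x$. Fix a polynomial $q$ with $V\cap\Z(q)=Z$, and put
\[
\beta:=\pi\circ\psi^{-1}:B\to V.
\]
This is a Nash mapping, and it is a diffeomorphism over $V\setminus Z$.

By (L1), for large $a$ the assignment $w\mapsto q^a\cdot(w\circ\beta^{-1})$ is a continuous mapping $\CC^k(B)\to\CC^k(V)$. The set $\beta^{-1}(Z)$ is constructible by Lemma \ref{descent}. Let $\sigma\geq0$ be a high even power of a $k$-regulous function on $B$ with this zero set. By (L1) we have $\sigma\in(q\circ\beta)^a\CC^k(B)$. Hence for $w\in\CC^k(B)$ the product $\sigma w$ descends to a $\CC^k$ function on $V$, which depends continuously on $w$.

By Lemma \ref{descent}, $\beta$ is regulous modulo $\sigma$. Lemma \ref{proj} then gives a $k$-regulous mapping $h=\beta+\sigma w:B\to T$ with $w$ as small as we like. It descends to a $\CC^k$ mapping $V\to T$ close to the inclusion, which is therefore an embedding homotopic to the inclusion. Consequently the $k$-regulous mapping
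\[
G:=(h,\sigma,\sigma x):B\to T\times\R\times\R^d
\]
has the form $G=g\circ\beta$ for a $\CC^k$ embedding $g$ of $V$. We set
\[
X_M:=g(V)=G(B).
\]

Denote the coordinates on $T\times\R\times\R^d$ by $(t,y_0,y)$. The part of $X_M$ where $y_0=0$ is $Z\times\{0\}$. The part where $y_0\neq0$ is given by the conditions $y/y_0\in B$ and $G(y/y_0)=(t,y_0,y)$. So $X_M$ is constructible and birational to $B$, and it is a rational $k$-regulous model of $M$. It has two further properties.
\begin{enumerate}
\item[(X1)] Every class in $H^1(X_M)$ is pulled back by the projection $X_M\to T$. In particular it is regulous.
\item[(X2)] For every $\varphi\in\RR^k(B)$ there is $F\in\RR^k(X_M)$ with $F\circ G=\sigma^{k+1}\varphi$.
\end{enumerate}
For (X2), extend $\varphi$ to $\R^d$ by (R2) and take
\[
F:=y_0^{k+1}\,\varphi\left(\frac{2y_0y}{y_0^2+|y|^2}\right).
\]
The argument of $\varphi$ is homogeneous of degree zero, so $F$ extends by zero to a $k$-regulous function on the ambient space.

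Both theorems are consequences of the next proposition.

\begin{prop}\label{main_prop}
There is an integer $\nu$, depending only on the above data, with the following property. Let $S$ be a $k$-regulous manifold, let $f:S\to V$ be of class $\CC^k$, and put $K:=f^{-1}(Z)$. Suppose that
\begin{enumerate}
\item all classes in $f^*H^1(V)$ are regulous,
\item $f$ is regulous modulo some $\rho\in\RR^k(S)\cap(q\circ f)^\nu\CC^k(S)$.
\end{enumerate}
Then $g\circ f$ is a limit in $\CC^k(S,X_M)$ of mappings $F_j$, each of which agrees on $S\setminus K$ with a $k$-regulous mapping defined on an open constructible neighbourhood of $S\setminus K$ in the ambient space.
\begin{proof}
By Lemma \ref{ext}, the regular mapping $\psi\circ\pi^{-1}:V\setminus Z\to B$ extends to a regular mapping $R:T^\circ\to B$ on a Zariski neighbourhood $T^\circ$ of $V\setminus Z$ in $T$. Precomposing $\beta\circ R$ with the nearest point retraction onto $T$, we get a Nash mapping $\Phi:\Omega\to V$ on an open semialgebraic neighbourhood $\Omega$ of $V\setminus Z$ in $\R^m$. It is the identity on $V\setminus Z$, and $\Omega\cap T=T^\circ$.

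By the {\L}ojasiewicz inequality there are $c,\del>0$ such that for each $v\in V\setminus Z$ the ball of radius $\del|q(v)|^c$ about $v$ lies in $\Omega$, and on this ball the derivatives of $\Phi$ of order at most $k+1$ are bounded by $\del^{-1}|q(v)|^{-c}$. Fix $\nu>c+k$. For small $w\in\R^m$ we have
\[
\Phi\big(v+q(v)^\nu w\big)-v=q(v)^\nu\int_0^1D\Phi\big(v+\tau q(v)^\nu w\big)w\,d\tau .
\]
The derivatives of the right hand side in $(v,w)$ of order at most $k$ are $O(|q(v)|^{\nu-c-k})$. Hence the formula $\Psi(v,w):=\Phi(v+q(v)^\nu w)$, completed by $\Psi(v,w):=v$ for $v\in Z$, defines a $\CC^k$ mapping from a neighbourhood of $V\times\{0\}$ in $V\times\R^m$ to $V$. It satisfies $\Psi(v,0)=v$.

By the two assumptions and Lemma \ref{proj}, there are $k$-regulous mappings $h_j=f+(q\circ f)^\nu w_j:S\to T$ with $w_j\to0$ in the $\CC^k$ topology. The mappings
\[
F_j:=g\circ\Psi(f,w_j)
\]
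converge to $g\circ f$. On $S\setminus K$ they are equal to $G\circ R\circ h_j$. Finally, $h_j$ and $G$ extend to $k$-regulous mappings on their ambient spaces, and $R$ extends to a regular mapping from a Zariski neighbourhood of $T^\circ$ in $\R^m$ to $\R^d$. The composition of these extensions is the required mapping.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
We mark the objects attached to $M'$ with primes, and identify $X_{M'}$ with $V'$ by means of $g'$. It suffices to approximate $g\circ f$, where $f:V'\to V$ is smooth. We have $\dim Z'\leq1$, while $Z$ has codimension at least two. After a small perturbation, therefore, $f(Z')\cap Z=\emptyset$ and $f(V')\not\subset Z$.

Apply Theorem \ref{known}(c) to $(\mathrm{id},f\circ\beta'):B'\to B'\times V$. We obtain a non-singular variety $W$, a regular diffeomorphism $p:W\to B'$ and a regular mapping $\varphi:W\to V$, such that
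\[
f_1:=\varphi\circ p^{-1}:B'\to V
\]
is arbitrarily close to $f\circ\beta'$. The set $\varphi^{-1}(Z)$ is a proper algebraic subset of $W$, so by Lemma \ref{generic}(1) we may assume that $p$ is split along it. Then $K_1:=f_1^{-1}(Z)$ is constructible by Lemma \ref{descent}. It is nowhere dense and disjoint from $\beta'^{-1}(Z')$. By (R1) and (L1) there is a non-negative function
\[
\rho_1\in\RR^k(B')\cap(q\circ f_1)^\nu\CC^k(B')\quad\text{with }\Z(\rho_1)=K_1,
\]
and Lemma \ref{descent} gives $f_1=u_1+\rho_1\alpha_1$ with $u_1$ $k$-regulous and $\alpha_1$ of class $\CC^k$.

Fix in advance a cut-off function which is supported in $V'\setminus Z'$ and equals one near $f^{-1}(Z)$. Using it and a tubular neighbourhood of $V$, glue $f_1\circ\beta'^{-1}$ to $f$. This gives a smooth mapping $f_2:V'\to V$ arbitrarily close to $f$, such that $K:=f_2^{-1}(Z)$ equals $\beta'(K_1)$, and $f_2\circ\beta'=f_1$ near $K_1$.

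Put $\varepsilon:=(\sigma')^{k+1}$. The function $\rho_1+\varepsilon$ is positive on $B'$. By (X2) the formulas
\[
\rho:=1-\frac{\varepsilon}{\rho_1+\varepsilon}=\frac{\rho_1}{\rho_1+\varepsilon},\qquad u:=\frac{\varepsilon u_1}{\rho_1+\varepsilon}
\]
define a $k$-regulous function and a $k$-regulous mapping on $X_{M'}$. The zero set of $\rho$ is $K$. Near $K$, where $\beta'$ is a diffeomorphism, we have
\[
f_2-u=\rho\cdot\big(u_1+(\rho_1+\varepsilon)\alpha_1\big),
\]
and $\rho$ is a $\CC^k$ multiple of $(q\circ f_2)^\nu$. Away from $K$ neither $\rho$ nor $q\circ f_2$ vanishes. So $f_2$ satisfies the second assumption of Proposition \ref{main_prop}, and it satisfies the first one by (X1).

Let $F_j\to g\circ f_2$ be the resulting mappings. It remains to see that they are $k$-regulous. The composition $F_j\circ G'$ is of class $\CC^k$ and rational, so it is $k$-regulous on the non-singular variety $B'$. By (X2), the mapping $(y_0')^{k+1}F_j$ is $k$-regulous on $X_{M'}$. Thus $F_j$ has a $k$-regulous extension to the open set $\{y_0'\neq0\}$, which contains $K$. It also has one to an open constructible neighbourhood of $X_{M'}\setminus K$, and (R3) finishes the proof.
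\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
Suppose first that the given mapping can be approximated. Then it is homotopic to a $k$-regulous mapping. By (X1), each class in question has the form $F^*a$, where $F:S\to\Pj^b$ is $k$-regulous and $a\in H^1(\Pj^b)$. By Hironaka's theorem there is a composition $\gamma:\widetilde S\to S$ of blowings-up with non-singular centres such that $F\circ\gamma$ is regular. Hence the class $F^*a=\gamma_*(F\circ\gamma)^*a$ is algebraic.

For the converse it suffices to approximate $g\circ f$, where $f:S\to V$ is smooth and transversal to the finite set $Z$, and $f^*H^1(V)\subset H^1_\alg(S)$. Let $z\in Z$. Since $V$ is not a sphere, it contains two smooth closed curves which meet only at $z$, and do so transversally. Therefore $z$ is the only zero of a transversal section of a sum of two line bundles. The pullbacks of these bundles by $f$ admit algebraic structures, so the pullback of the section can be approximated by regular sections \cite[Sections 12.3 and 12.4]{RAG}. Thus, after composing $f$ with a diffeomorphism close to the identity, we may assume that each $K_z:=f^{-1}(z)$ is a non-singular algebraic set.

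Let $\theta:V\to\R^2$ be a regular mapping which is a local coordinate system centred at $z$. The components of $\theta\circ f$ are combinations, with smooth coefficients, of generators of the ideal of $K_z$. Approximating the coefficients by polynomials, we get a regular mapping $u_z$ which is close to $\theta\circ f$ and vanishes on $K_z$. With the help of a cut-off function, replace $f$ near $K_z$ by $\theta^{-1}\circ u_z$. This is an arbitrarily small change, which preserves transversality and the set $K:=f^{-1}(Z)$.

Using the Taylor polynomials of the local inverses $\theta^{-1}$ and the Chinese remainder theorem, we now find for every $l$ a regular mapping $u:S\to\R^m$ such that $f-u$ is $l$-flat on $K$. By transversality, $|q\circ f|$ is bounded below by a positive multiple of a power of the distance to $K$. Let $\rho$ be a high power of a regular function with zero set $K$. Two applications of (L2) show that $\rho\in(q\circ f)^\nu\CC^k(S)$ and that $f$ is regulous modulo $\rho$.

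Proposition \ref{main_prop} yields $\CC^k$ mappings $F_j\to g\circ f$ which are rational outside the nowhere dense set $K$. As $S$ is non-singular, they are $k$-regulous.
\end{proof}

\end{document}
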